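\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf Code bounds based on components of shortened codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Write $A(n,d)$ for the largest size of a binary code of length $n$ and minimum distance at least $d$. We prove $A(21,10)\le45$, $A(25,12)\le53$, and $A(28,12)\le286$. The semidefinite bound of Gijswijt, Mittelmann, and Schrijver gives $47$, $55$, and $288$. It follows that $A(25,12)$ is $52$ or $53$.

For the first two bounds, shortening a code in any coordinate gives vectors with nonpositive inner products. These fall apart into mutually orthogonal components, some of which must be small. We show that the small components cost more than the first two moments of the distance distribution allow. The third bound follows from the nonexistence of a code attaining Delsarte's bound. The proofs need no computer.}

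\section{Introduction}

Let $A(n,d)$ be the largest size of a binary code of length $n$ in which distinct words have Hamming distance at least $d$. Many of the best upper bounds come from Delsarte's linear program [6], and from the semidefinite programs based on triples (Schrijver [13]) and on quadruples (Gijswijt, Mittelmann, and Schrijver [7]). The value of the last program is denoted by $A_4(n,d)$.

The results $A(20,8)=256$ and $A(19,8)\le135$ of [7] are now consequences of \"Osterg\aa rd's theorem $A(18,8)=64$ [11]. For $d=4$ and $d=6$, integrality constraints have recently given new bounds; see Tseng and Yu [15], and the preprint [5], which we know only through [15]. To our knowledge, the three bounds considered here have not been lowered since [7] (cf.\ Brouwer [4]).

\begin{theorem}
$A(21,10)\le45$, $A(25,12)\le53$, and $A(28,12)\le286$.
\end{theorem}

\begin{center}
\begin{tabular}{|r|r|r|r|r||r|}
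\hline
$n$&$d$&lower bound&previous upper bound&new upper bound&$A_4(n,d)$\\
\hline
21&10&42&47&\bf45&47.007\\
25&12&52&55&\bf53&55.595\\
28&12&178&288&\bf286&288.001\\
\hline
\end{tabular}

\medskip
{\bf Table 1.} Comparison with [7]
\end{center}

The first two cases have $n=2d+1$. The conference matrix codes of Sloane and Seidel [14] give $A(2d+1,d)\ge4d+4$ if $d$ is even and $2d+1$ is a prime power. Equality holds for $d=8$ (\"Osterg\aa rd [10]) but not for $d=6$, and Balla [1] proved $A(2d+1,d)\le(4+o(1))d$. For $d=10$ and $d=12$ our bound is $4d+5$. So we fall one word short of $4d+4$, which would give $A(25,12)=52$. We have not been able to exclude a code of size $53$.

Several ingredients are known. The orthogonal decomposition of a set of vectors with nonpositive inner products is classical (cf.\ Rankin [12], Kuperberg [9]). Parity conditions on the moments were used by Best et al.\ [2]. Inequality (\ref{norm}) below is the basic estimate of [1]. Cubic polynomials as in Section \ref{s28} are studied in [3]. What we add is a count of the small components over all coordinates.

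\section{Preliminaries}

\subsection{Notation}

Words are vectors in $\{\pm1\}^n$, so words at distance $j$ have inner product $n-2j$. As $d$ is even, we may replace the last coordinate by a parity check and assume that all distances in the code $C$ are even. As we may delete words, it suffices to exclude the sizes $M:=|C|=46$, $54$, and $287$, respectively. For a set $I$ of coordinates, put
\[
\sigma_I:=\sum_{x\in C}\prod_{i\in I}x_i,\qquad
\beta_j:=\sum_{|I|=j}\sigma_I^2,\qquad
\sigma:=(\sigma_1,\ldots,\sigma_n).
\]
Let $S_{xy}$ be the set of coordinates in which $x$ and $y$ agree. The other coordinates \emph{cut} $xy$. For a function $f$ on words, $f(K)$ is its sum over the set $K$.

\subsection{The weighted graph}

Until the end of Section \ref{s25},
\[
\lambda\in\{5,6\},\qquad n=4\lambda+1,\qquad d=2\lambda,\qquad M=8\lambda+6.
\]
For distinct $x,y\in C$, the \emph{weight} $b_{xy}:=(1-\ip xy)/4$ is a nonnegative integer. If $b_{xy}=j>0$, we call $xy$ an \emph{edge} or \emph{$j$-edge}, and $y$ a \emph{$j$-neighbour} of $x$. Let $\nu_j=\nu_j(x)$ be the number of $j$-neighbours of $x$. For distinct codewords,
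\begin{equation}\label{agree}
|S_{xy}|=2\lambda+1-2b_{xy},\qquad
|S_{xy}\cap S_{xz}|=\lambda+1-b_{xy}-b_{xz}-b_{yz}.
\end{equation}
So the \emph{heavy} edges, those of weight at least $4$, form a matching. For numbers $a_y\ge0$,
\begin{equation}\label{norm}
\Big\|\sum_y a_yy\Big\|^2\le4\lambda\sum_ya_y^2+\Big(\sum_ya_y\Big)^2,
\end{equation}
with equality only if the support of $a$ contains no edge.

When an edge $xz$ is considered, we put $w:=(x+z)/2$. Moreover, $l$, $k$, $m$ then denote the numbers of $1$-, $2$-, $3$-edges other than $xz$ that contain $x$ or $z$.

\subsection{Moments}

Put $D(x):=\sum_jj\nu_j(x)$ and $Q(x):=\sum_j\binom j2\nu_j(x)$. Then $D(x)=\lambda+(M-\ip\sigma x)/4$, so
\begin{equation}\label{pairD}
D(x)+D(z)=6\lambda+3-\tfrac12\ip\sigma w.
\end{equation}
From $\sum_{x,y}\ip xy=\beta_1$ and $\sum_{x,y}\ip xy^2=nM^2+2\beta_2$ we get
\begin{equation}\label{mom}
\begin{aligned}
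D(C)&=\lambda M+\tfrac14M^2-\tfrac14\beta_1,\\
Q(C)&=\tfrac1{16}(2\lambda-1)M^2-\tfrac12\lambda(\lambda+1)M+\tfrac1{16}(\beta_1+\beta_2).
\end{aligned}
\end{equation}
All $\sigma_i$ are even. Let $P:=\{i\mid\sigma_i\equiv2\bmod4\}$ and $\kappa:=|P|$. The number $(M+\sigma_i+\sigma_j+\sigma_{ij})/4$ counts words, and $M\equiv2\bmod4$. So $\sigma_{ij}\equiv2\bmod4$ if $i,j$ are both in $P$ or both outside $P$. Hence
\begin{equation}\label{par}
\beta_1=4\kappa+8\alpha,\qquad
\beta_2=4\binom\kappa2+4\binom{n-\kappa}2+8\alpha',
\end{equation}
with $\alpha,\alpha'\ge0$. If all $|\sigma_i|\le2$, then $\alpha=0$, and otherwise $\alpha\ge2$.

\subsection{Edges of large weight}

\begin{prop}\label{edges}
Let $xz$ be an edge.

{\rm(i)} Let $b_{xz}=\lambda$ and $S_{xz}=\{i\}$. The other words adjacent to $x$ or $z$ are those that differ from $x$ in coordinate $i$. Each is joined to $\{x,z\}$ by a single $1$-edge.

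{\rm(ii)} Let $b_{xz}=\lambda-1$. Then $m=0$ and $k\le2\lambda$. For $i\in S_{xz}$, let $l_i$ count the other words that are adjacent to $x$ or $z$ and agree with $x$ in coordinate $i$. Each of these is joined to $\{x,z\}$ by a single $1$-edge, and $4\le\sum_il_i\le l$. At most $4\lambda+2+l_i$ codewords agree with $x$ in coordinate $i$.

{\rm(iii)} Let $b_{xz}=\lambda-2$. If $\lambda=5$ and $m\ge2$, then $4m+k\le20$. If $\lambda=6$ and $m\ge5$, then $3m+k\le18$.
\end{prop}

\begin{proof}
Part (i) follows from (\ref{agree}).

(ii) A word $y\ne x,z$ agrees with $x$ in $2-b_{xy}-b_{zy}$ of the three coordinates in $S_{xz}$. If $r$ words have the same restriction to $S_{xz}$, their inner products on the other coordinates are at most $-2$. So $r(4\lambda-2)\ge2r(r-1)$, that is, $r\le2\lambda$. Four restrictions have $0$ or $2$ agreements with $x$. Hence at least $M-2-8\lambda=4$ words have exactly one agreement, and the assertions follow.

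(iii) Choose $m$ words that are $3$-neighbours and $k$ words that are $2$-neighbours of $x$ or $z$, other than $x,z$. In this paragraph $m$ and $k$ may be smaller than their actual values. The chosen words are distinct, since $y$ agrees with $x$ in $3-b_{xy}-b_{zy}$ of the five coordinates in $S_{xz}$. Let $u$ be twice the sum of the $3$-neighbours plus the sum of the $2$-neighbours, and let $u'$ be its part outside $S_{xz}$. Then $\ip uw\le-10m-3k$. So by (\ref{norm}) and Cauchy--Schwarz,
\[
\|u'\|^2\le4\lambda(4m+k)+(2m+k)^2-\tfrac15(10m+3k)^2.
\]
For $\lambda=5$ the right side is negative at $(m,k)=(3,9),(4,5),(5,1),(6,0)$. At $(2,13)$ it is $12.8$, while $u'$ has $16$ odd entries.

For $\lambda=6$ it is negative at $(6,1)$ and $(7,0)$. At $(5,4)$ it is $3.2$ and $u'$ has even entries, so $u'=0$. No chosen $2$-neighbour is adjacent to both $x$ and $z$, as otherwise $\ip uw\le-64$ and the estimate becomes negative. So $\frac14\ip u{x-z}$ is a sum of five terms $\pm6$ and four terms $\pm2$, and is $2$ modulo $4$. This contradicts $u'=0$.
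\end{proof}

\section{Components of shortened codes}

Fix a coordinate $i$. It splits $C$ into two \emph{halves}, of sizes $(M\pm\sigma_i)/2$. Let $H$ be a half, put $N:=M-|H|$, and let $x'$ denote $x$ with coordinate $i$ deleted. A \emph{component} is a connected component $K$ of the graph induced on $H$. An edge meeting $K$ is \emph{inner} if it lies in $K$, and \emph{outer} otherwise. Outer edges are cut by $i$. Call $K$ \emph{singular} if the vectors $x'$ with $x\in K$ are linearly dependent, and \emph{balanced} if their sum is $0$.

\begin{prop}\label{comp}
The half $H$ has at least $|H|-4\lambda$ singular components, and the sum of $|K|-1$ over these is at most $4\lambda$. For singular $K$, the relation $\sum_{x\in K}p_xx'=0$ is unique up to scaling, and the $p_x$ can be taken to be positive integers with greatest common divisor $1$. They satisfy
\begin{equation}\label{eig}
\sum_{y\in K\setminus\{x\}}p_yb_{xy}=\lambda p_x\quad(x\in K),\qquad
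\sum_{x\in K}p_xb_{xy}=\tfrac12p(K)\quad(y\notin H).
\end{equation}
\end{prop}

\begin{proof}
The Gram matrix of the $x'$ is $4(\lambda I-B)$, where $B$ is the weighted adjacency matrix of $H$. It is positive semidefinite of rank at most $4\lambda$, with one block for each component. By the Perron--Frobenius theorem, the kernel of a singular block is spanned by a positive vector. This gives all but the last equation. For that, take the inner product of $y$ with $\sum p_xx$, which is supported on coordinate $i$.
\end{proof}

We call the $p_x$ the \emph{multiplicities}, and indicate repetitions by exponents. Singular components have size at least $2$, so $|H|\le8\lambda$.

\begin{prop}\label{small}
A singular component $K$ of size at most $6$ is one of the following.

{\rm(i)} $p=(1^2)$, and $K$ is a $\lambda$-edge.

{\rm(ii)} $p=(1^4)$. Disjoint pairs in $K$ have equal weight. The three resulting weights, the \emph{type} of $K$, are less than $\lambda$ and have sum $\lambda$. Outer edges have weight at most $2$.

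{\rm(iii)} $p=(2,1^4)$, $\lambda=6$, and $K$ is a star with four $3$-edges.

{\rm(iv)} $p=(1^6)$.

{\rm(v)} $p=(2^2,1^4)$. The words $x,z$ of multiplicity $2$ satisfy $3\le b_{xz}\le\lambda-1$. Their other edges have weight at most $\lambda/2$ if inner, and at most $2$ if outer. If $b_{xz}=\lambda-1$, then $l_i=4$.

\noindent
If $K$ is singular of size $7$, its largest multiplicity exceeds $p(K)/6$.
\end{prop}

\begin{proof}
Size $2$ is clear, so let $r:=|K|-1\ge2$. By Cramer's rule, $p$ is proportional to a vector of $r\times r$ minors of a $\pm1$ matrix. These are multiples of $2^{r-1}$, and at most $r^{r/2}$ by Hadamard's inequality. So $p_x\le1,1,2,3$ for $|K|=3,4,5,6$, respectively.

Each coordinate other than $i$ splits $K$ into two parts of equal total multiplicity. No two of the $x'$ are equal, and by uniqueness of $p$ no two are opposite. The number of odd multiplicities is even and positive. It is not $2$, as the two words would then be equal or opposite, by parity. So it is at least $4$. If no multiplicity is $3$, this leaves the vectors $p$ listed.

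Nine vectors containing a $3$ remain. For $(3^2,1^4)$, $(3^3,1^3)$, $(3^4,1^2)$, $(3^5,1)$, $(3^3,2^2,1)$, and $(3^4,2^2)$, either there is no split, or two words are together in all splits or apart in all splits. For $(3^2,2^2,1^2)$, the first four words give a second relation. For $(3,1^5)$, the last five words have average distance $\frac25\cdot4\lambda<d$. For $(3,2^2,1^3)$, a split is $3,2\mid2,1,1,1$ or $3,1,1\mid2,2,1$. The words of multiplicity $2$ differ only in splits of the first kind, so there are at most $2\lambda$ of the second kind. Then the last three words have average distance at most $\frac23\cdot2\lambda<d$.

The statements on weights follow from (\ref{eig}) and connectivity. In (v), the four other words $y$ satisfy $b_{xy}+b_{zy}\le\lambda/2$, and $\sum_y(b_{xy}+b_{zy})=4(\lambda-b_{xz})$.

Finally let $|K|=7$, let $q$ be the largest multiplicity, and suppose $\sum_x(q-p_x)\le q$. For $j\ne i$ we have $|\sum_x(q-p_x)x_j|=q|\sum_xx_j|\ge q$. So $\sum_x(q-p_x)=q$, and all words with $p_x<q$ agree in every coordinate. There are at least two such words, a contradiction.
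\end{proof}

\section{The bound $A(21,10)\le45$}

In this section $\lambda=5$ and $M=46$.

\subsection{The defect}

Define the \emph{defect} $\eps$ and an auxiliary function $\varphi$ by
\[
\begin{aligned}
\eps&:=42+D-5Q=42+\nu_1-3\nu_2-12\nu_3-26\nu_4-45\nu_5,\\
\varphi&:=\nu_2+4\nu_3+8\nu_4+14\nu_5.
\end{aligned}
\]
By (\ref{mom}) and (\ref{par}),
\[
\eps(C)=\tfrac{759}4-\tfrac1{16}(9\beta_1+5\beta_2)\le-\tfrac{291}4+24\kappa-\tfrac54\kappa^2-\tfrac92\alpha.
\]
As $\kappa$ is an integer, this gives
\begin{equation}\label{b21}
\eps(C)\le\tfrac{169}4-\tfrac92\alpha\qquad\text{and}\qquad\eps(C)<5\kappa.
\end{equation}
We shall contradict the second inequality. A \emph{cluster} is a connected component of the graph on $C$ formed by the edges of weight at least $3$. By (\ref{agree}), every heavy edge is a cluster.

\begin{prop}\label{cluster}
Every cluster $Z$ satisfies $\varphi(Z)\le14|Z|$ and $\eps(Z)\ge0$.
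\end{prop}

\begin{proof}
For a $5$-edge, $\varphi(Z)=28$ and $\eps(Z)=l-6\ge0$, as a half has at most $40$ words. For a $4$-edge, $k\le10$, so $\varphi(Z)\le26$ and $\eps(Z)=32+l-3k\ge l+2$. In the other clusters $\eps=\nu_1+3(14-\varphi)$, so it suffices to bound $\varphi(Z)$.

We first show $\varphi(x)\le14$ if $\nu_3(x)\le2$. Take $t$ of the $2$-neighbours $y$ of $x$. Their sets $S_{xy}$ have size $7$ and pairwise share at most $2$ coordinates. If coordinate $j$ lies in $r_j$ of them, then
\[
\sum_jr_j=7t,\qquad\sum_j\binom{r_j}2\le t(t-1).
\]
The $3$-neighbours give disjoint sets of size $5$, on each of which the $r_j$ have sum at most $t$. Now use convexity. For $\nu_3=2$ and $t=7$, the second sum is at least $2+2+39>42$. For $\nu_3=1$ and $t=11$, it is at least $7+104>110$. For $\nu_3=0$ and $t=15$, equality holds and all $r_j=5$. The coordinates would then be the blocks of a $2$-$(15,5,2)$ design, and there is no such design (Hall and Connor [8]).

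Now let $\varphi(x)>14$, so that $\nu_3(x)\ge3$. For each $3$-neighbour $z$, Proposition \ref{edges}(iii) gives $\varphi(x)+\varphi(z)=8+4m+k\le28$. Hence $\varphi(z)<14$ and $\nu_3(z)\le3$. Sum the inequalities $\varphi(x)-14\le14-\varphi(z)$ over all these edges. Each $x$ occurs at least three times and each $z$ at most three times, so $\varphi(Z)\le14|Z|$.
\end{proof}

\subsection{Large halves}

A singular component $K$ of size $4$ is a union of clusters. Each of the $N$ words in the other half has total weight $2$ to $K$. Hence
\begin{equation}\label{four}
\eps(K)\ge108-3N,\quad128-3N,\quad148-3N
\end{equation}
for the types $(3,2,0)$, $(3,1,1)$, $(2,2,1)$, respectively. The only other type is $(4,1,0)$.

\begin{prop}\label{sig21}
$|\sigma_i|\le4$ for all $i$.
\end{prop}

\begin{proof}
Suppose $s:=|\sigma_i|\ge6$. The larger half has at least $26$ words, and $N=23-s/2\le20$. By Propositions \ref{comp} and \ref{small}, at least three of its singular components have size $2$ or $4$. Type $(4,1,0)$ would limit the half to $24$ words, by Proposition \ref{edges}(ii). The other types are excluded by (\ref{b21}), (\ref{four}), and Proposition \ref{cluster}. So the half has three components that are $5$-edges, and
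\[
3(17-\tfrac12s)\le\eps(C)\le\tfrac{169}4-\tfrac9{16}(s^2-4),
\]
which is impossible.
\end{proof}

So for $i\in P$ the larger half has $24$ words, and $N=22$.

\begin{prop}\label{even}
For $i\in P$, the larger half has a singular component with multiplicities $(1^2)$, $(1^4)$, or $(2^2,1^4)$.
\end{prop}

\begin{proof}
Otherwise it has four balanced components of size $6$, by Propositions \ref{comp} and \ref{small}. Each of the other $22$ words has total weight $3$ to each of them. So there are at least $88$ edges of odd weight. But $\nu_1+\nu_3+\nu_5=D-6Q+4\varphi$, and $\beta_1+\beta_2\ge440$ by (\ref{par}). Hence (\ref{mom}) and Proposition \ref{cluster} give
\[
176\le759-6\big(\tfrac{2001}4+\tfrac{440}{16}\big)+56\cdot46=168.5,
\]
a contradiction.
\end{proof}

\subsection{Counting over the coordinates}

For each $i\in P$, choose a component as in Proposition \ref{even}, and charge a total of $5$ to clusters inside it.
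\begin{itemize}
\item For $(1^2)$, charge $5$ to the edge.
\item For $(1^4)$, the type is not $(2,2,1)$, by (\ref{b21}) and (\ref{four}). Charge $\frac52$ to each of the two edges of weight at least $3$.
\item For $(2^2,1^4)$, charge $5$ to the edge between the words of multiplicity $2$.
\end{itemize}
By Proposition \ref{small}, each edge $Z=\{x,z\}$ charged by $i$ is a cluster, and $\sigma_iw_i=2$. We claim that its total charge is at most $\eps(Z)$.

A charged $5$-edge is charged once, and has $\eps(Z)=16$.

A $4$-edge is charged $\frac54l_i$ by $i$. If at most two coordinates charge it, the total is at most $\min(10,\frac54l)\le l+2\le\eps(Z)$. If three do, then $\ip\sigma w=6$, and (\ref{pairD}) gives $8+2k+l=30$. So $\eps(Z)=\frac52l-1\ge\frac54l$.

Let a $3$-edge be charged by $j\le5$ coordinates. Proposition \ref{sig21} gives $\ip\sigma w\ge2j-4(5-j)$, and (\ref{pairD}) gives $6+2k+l=33-\frac12\ip\sigma w$. Hence
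\[
\eps(Z)=60+l-3k\ge\tfrac{39}2+\tfrac34\ip\sigma w\ge\tfrac92(j+1)\ge5j.
\]
This proves the claim. So $\eps(C)\ge5\kappa$, contradicting (\ref{b21}). Therefore $A(21,10)\le45$.

\section{The bound $A(25,12)\le53$}\label{s25}

In this section $\lambda=6$ and $M=54$.

\subsection{The defect}

Now define
\[
\eps:=15+D-2Q=15+\nu_1-3\nu_3-8\nu_4-15\nu_5-24\nu_6.
\]
By (\ref{mom}) and (\ref{par}),
\begin{equation}\label{b25}
\eps(C)=\tfrac18(972-3\beta_1-\beta_2)=32-\tfrac12(\kappa-11)^2-3\alpha-\alpha'.
\end{equation}
For the $3$-neighbours $y$ of $x$, the sets $S_{xy}$ have size $7$ and pairwise share at most one coordinate. So $j$ of them cover at least $7j-\binom j2$ coordinates. Hence $\nu_3\le5$. Five such sets cover all coordinates and have no common one, and four cover all but at most three. By (\ref{agree}), an end of a $4$-edge therefore has $\nu_3\le3$, and an end of a heavier edge has $\nu_3=0$.

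Call a word \emph{free} if it is on no heavy edge. A free word has $\eps=\nu_1+3(5-\nu_3)\ge\nu_1$. For a heavy edge $xz$, put $\eta:=\eps(x)+\eps(z)$. Then
\[
\eta=14-3m+l\ \ (b_{xz}=4),\qquad\eta=l\ge4\ \ (b_{xz}=5),\qquad\eta=l-18\ \ (b_{xz}=6).
\]
If $b_{xz}=6$, or if $b_{xz}=4$ and $m\ge5$, then $Q(x)+Q(z)\le30$ by Proposition \ref{edges}. In these cases (\ref{pairD}) gives
\begin{equation}\label{eta}
\eta\ge9-\tfrac12\ip\sigma w.
\end{equation}
In all other cases $\eta\ge2$.

To obtain a nonnegative function, put $\omega:=\eps$ on free words, and $\omega:=\frac12\max(\eta,2)$ on the ends of a heavy edge. Every word on a $1$-edge has $\omega\ge1$.

\begin{prop}\label{budget}
We have $|\sigma_i|\le12$ for all $i$, and $\omega(C)\le32$. If $\alpha>0$, then $\omega(C)<30$. If some $|\sigma_i|\ge8$, then $\omega(C)<17$.
\end{prop}

\begin{proof}
Consider the $t\le27$ heavy edges with $\eta<2$. Let $X$ be the sum of their values $\ip\sigma w$. Put $Y:=\omega(C)-\eps(C)$ and $u:=\sqrt{\beta_1}$. By (\ref{eta}),
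\[
X\ge14t+2Y,\qquad\eps(C)\ge9t-\tfrac12X.
\]
The vectors $w$ have squared norm at most $5$ and mutual inner products at most $1$. So $X^2\le\beta_1t(t+4)$, and $X\le u(t+2)$. As $\beta_2\ge576$, we have $\eps(C)\le\frac{99}2-\frac38u^2$. Hence
\[
\tfrac38u^2-u-\tfrac{99}2\le\tfrac12t(u-18)\le\max\big(0,\tfrac{27}2(u-18)\big).
\]
This fails for $u\ge13$. So $\beta_1<169$, and $|\sigma_i|\le12$. Consequently
\[
(14t+\tfrac2{19}\beta_1)^2-\beta_1t(t+4)\ge(5t-\tfrac2{19}\beta_1)^2\ge0,
\]
which gives $Y\le\beta_1/19$.

If $\alpha=0$, then $\ip\sigma w\le10$, so $t=0$ and $\omega(C)=\eps(C)\le32$. If $\alpha>0$, then $\omega(C)\le\min(26,\frac{99}2-\frac38\beta_1)+\frac1{19}\beta_1<30$. If $|\sigma_i|\ge8$, then $\alpha\ge8$ and $\omega(C)\le8+Y<17$.
\end{proof}

\begin{prop}\label{nosix}
There is no $6$-edge, and no $4$-edge with $m=6$. So $\eta\ge l-1$ for every heavy edge. A singular component $K$ of size $4$ has type $(5,1,0)$ or $(4,2,0)$, and $\omega(K)\ge28$ in the latter case.
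\end{prop}

\begin{proof}
A $6$-edge is joined by $1$-edges to $l=27-\frac12\ip\sigma w\ge21$ words. So $\omega(C)\ge2l-18$. This contradicts the three bounds on $\omega(C)$ in Proposition \ref{budget} for $l\ge26$, for $l\in\{24,25\}$, and for $l\le23$, respectively.

Let $xz$ be a $4$-edge with $m=6$. Let $T$ be the set of the six $3$-neighbours, and let $u$ be their sum. Then $u=-6w$ on $S_{xz}$, while $\|u\|^2\le180$ by (\ref{norm}). So $u=-3(x+z)$, and $T$ contains no edge. Each of the $46$ remaining words $y$ therefore has total weight $3-3(b_{xy}+b_{zy})$ to $T$. In particular, the words in $T$ are free, $l$ of the remaining words have a $1$-edge to $\{x,z\}$, and the other $46-l$ have total weight $3$ to $T$. At most $24$ of these have a $3$-edge to $T$, so at least $22-l$ have a $1$-edge to $T$. Summing $\omega$ over $\{x,z\}$, over $T$, and over the rest gives $\omega(C)\ge(l-4)+(22-l)+22>32$, a contradiction.

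If $K$ has type $(4,2,0)$, $(4,1,1)$, $(3,3,0)$, $(3,2,1)$, or $(2,2,2)$, then $\omega(K)\ge\eps(K)\ge28$, $36$, $36$, $52$, or $60$, respectively.
\end{proof}

\subsection{Large halves}

For a component $K$, let $j(K)$ be the number of words in the other half that have a $1$-edge to $K$. Suppose $K$ is singular of size $5$ or balanced of size $6$. Then $p(K)=6$, so by (\ref{eig}) each word in the other half has a $3$-edge or a $1$-edge to $K$. No word has five outer $3$-edges. Let $f(K)$ count the words of $K$ that have four. Then
\begin{equation}\label{ones}
j(K)\ge N-16\ \text{ if }|K|=5,\qquad j(K)+f(K)\ge N-18\ \text{ if }|K|=6.
\end{equation}

\begin{prop}\label{sig25}
$\alpha=0$.
\end{prop}

\begin{proof}
Otherwise $\omega(C)<30$, and some half has $21\le N\le25$. It has at least $30-N\ge5$ singular components, none of size $2$. Type $(5,1,0)$ would limit the half to $28$ words. We bound $\omega$ on its singular components $K$ of size at most $6$.
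\begin{itemize}
\item If $|K|=4$, then $\omega(K)\ge28$.
\item If $|K|=5$, its words are free and the centre has $\nu_3=4$. So $\omega(K)\ge3+j(K)\ge N-13$.
\item If $p=(2^2,1^4)$, then $\omega(K)\ge3$. Indeed, the words of multiplicity $2$ are free with $\nu_3\le4$, or form a $5$-edge, or form a $4$-edge with $m=0$.
\item Let $p=(1^6)$, and let $K$ contain $q\le3$ heavy edges. No outer edge is heavy. A word counted by $f(K)$ is free, and has $\nu_3=4$ or, by (\ref{eig}), an inner $1$-edge. So $\omega(K)\ge\max(N-18-q,2q)$. This is at least $2$, and at least $3$ if $N\ge24$.
\end{itemize}
Recall that $\sum(|K|-1)\le24$. If one singular component has size $4$, then another has size at most $6$, and $\omega(C)\ge30$. So all have size at least $5$, whence $N\ge24$. Then one has size $5$, and there is either a second of size $5$ or there are four of size $6$. By (\ref{ones}), the other half contributes at least $N-16$ to $\omega(C)$. So $\omega(C)\ge11+11+8=30$, a contradiction.
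\end{proof}

\subsection{Counting over the coordinates}

The halves now have sizes $28$ and $26$ if $i\in P$, and size $27$ otherwise. We let words and heavy edges make payments to each coordinate $i$. In rules (b)--(e), $K$ ranges over the singular components of the two halves for $i$.
\begin{itemize}
\item[(a)] Both ends of each $1$-edge cut by $i$ pay $\frac12$.
\item[(b)] If $K$ is balanced of size $6$, each of its words with four outer $3$-edges pays $1$.
\item[(c)] If $i\notin P$ and $K$ is balanced of size $8$, each of its words with $e\le1$ outer $3$-edges pays $\frac54-e$.
\item[(d)] If $K$ is not balanced and has size $5$, $6$, or $7$, one word of largest multiplicity pays $10$, $8$, or $6$, respectively.
\item[(e)] If $K$ has size $4$, each of its two heavy edges pays $8$ if its weight is $4$, and $6$ if its weight is $5$.
\end{itemize}
The payer in (d) has multiplicity above $p(K)/6$. So by (\ref{eig}) it has no outer edge of weight at least $3$.

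\begin{prop}\label{income}
The total payment is at least $300+4\kappa-6\alpha'$.
\end{prop}

\begin{proof}
Let $i\in P$. Credit each singular component of the larger half with its payments under (b)--(e), and with those under (a) for its outer $1$-edges. A component of size $4,5,6,7$ then yields at least $16,10,8,6$, respectively. For balanced size $6$ this is (\ref{ones}). For type $(5,1,0)$, each $5$-edge meets at least two outer $1$-edges, by Proposition \ref{edges}(ii). There are four singular components of total size at most $28$. So one has size $4$, or three have size at most $7$, or two have total size at most $12$. In each case $i$ receives at least $16$.

Next let $i\notin P$. For a union $K$ of components of a half, put $\delta(K):=\frac14\|\sum_{x\in K}x'\|^2$. This equals $6|K|$ minus twice the total weight inside $K$. So it is even and additive over components. It is at least $6$ if $|K|$ is odd. The values of $\delta$ on the two halves have sum
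\[
\tfrac18\sum_{j\ne i}(\sigma_j^2+\sigma_{ij}^2).
\]
By the derivation of (\ref{par}), this is at least $12$, and the excesses over $12$ add up to at most $2\alpha'$ as $i$ runs outside $P$. Hence all but at most $\alpha'$ of these $2(25-\kappa)$ halves have $\delta=6$.

In such a half, one component has odd size and all others are balanced. There are three singular components, and $9+10+10>27$. So we can choose a singular component $K$ that has size at most $7$ or is balanced of size $8$. Either $K$ yields at least $6$ under (d) or (e), or $K$ is balanced of size $6$ or $8$.

In the latter case, $j(K)$ plus the payments from $K$ under (b) and (c) is at least $6+|K|/2$. For size $6$ this is (\ref{ones}). For size $8$, each word in the other half has total weight $4$ to $K$, so $j(K)$ is at least the number of outer $3$-edges. Now $i$ cuts at least $j(K)$ edges of weight $1$. If such a component $K'$ is also chosen in the other half, it cuts at least $j(K)+j(K')-\min(|K|,|K'|)$ of them. So in all cases $i$ receives at least $6$ for each half with $\delta=6$.

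The total is at least $16\kappa+6(2(25-\kappa)-\alpha')$.
\end{proof}

\begin{prop}\label{three}
A $1$-edge $xy$ lies in at most three balanced components of size $6$, taken over all coordinates.
\end{prop}

\begin{proof}
Let $K$ and $L$ be two of them. They belong to different coordinates. Put $I:=K\cap L$, and let $b(I)$ be the total weight inside $I$. The coordinate of $L$ splits $K$ evenly, so $|I|\le3$. The sums of the words in $K\setminus I$ and in $L\setminus I$ have inner product
\[
\Big\|\sum_{v\in I}v\Big\|^2-12|I|=12|I|+|I|^2-8b(I).
\]
This is at most $(6-|I|)^2$, so $b(I)\ge3|I|-\frac92$. Hence $I=\{x,y,z\}$ with $b_{xz}+b_{yz}\ge4$. By (\ref{agree}), these three words agree in at most two coordinates, so $K$ and $z$ determine $L$. By (\ref{eig}), the numbers $b_{xz}+b_{yz}$ for $z\in K\setminus\{x,y\}$ have sum $10$. So there are at most two choices of $z$.
\end{proof}

\begin{prop}\label{spend}
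Put $r:=\frac{21}2$ if $\kappa\ge9$, and $r:=12$ otherwise. The total payment is at most $r\eps(C)$.
\end{prop}

\begin{proof}
A $1$-edge is cut by $14$ coordinates, so a word pays $7\nu_1$ under (a). Call the other payments \emph{extra}.

First let $x$ be free. We show that it pays at most $r\eps(x)$. If $\nu_3=5$, it pays extra only under (b). It then has exactly one inner $3$-edge, and hence an inner $1$-edge. So it pays at most $3\nu_1$ extra, by Proposition \ref{three}. If $\nu_3\le4$, the following bounds on the extra payment are all below $3r(5-\nu_3)$.
\begin{itemize}
\item $\nu_3=4$: rule (b) applies at most three times, (c) never, and (d) at most once. This gives $13$.
\item $\nu_3=2,3$: rule (d) applies at most once. This gives $10+24\cdot\frac54=40$.
\item $\nu_3=1$: rule (d) applies at most seven times. This gives $70+18\cdot\frac54<93$.
\item $\nu_3=0$: by Proposition \ref{small}, rule (d) applies only with size $7$. This gives $150$.
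\end{itemize}

Next let $xz$ be a heavy edge. We show that it pays at most $r\eta$, including the payments of its ends. Rule (b) does not apply.

Let $b_{xz}=5$. An extra payment to $i$ requires $x$ and $z$ to lie in the same component, so $i\in S_{xz}$. It is at most $3l_i$. Indeed, $l_i\ge1$ under (c), $l_i=2$ under (e), and $l_i=4$ under (d) with size $6$. Under (d) with size $7$, (\ref{eig}) shows that the $l_i$ words have total multiplicity $p_x+p_z$. This exceeds the largest multiplicity, so $l_i\ge2$. Hence the total is at most $10l=10\eta$.

Let $b_{xz}=4$. Under (c), an end with $\nu_3=3,2,1$ pays in total at most
\[
3\cdot\tfrac14=\tfrac34,\qquad\tfrac54+12\cdot\tfrac14=\tfrac{17}4,\qquad7\cdot\tfrac54+18\cdot\tfrac14=\tfrac{53}4,
\]
respectively. A payment under (d) or (e) requires $i\in S_{xz}$, and then all $3$-edges at $x$ and $z$ are outer. So a paying end has $\nu_3=0$, and $m=0$ unless the component has size $7$. The extra payment is therefore bounded as follows.
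\begin{itemize}
\item $m=5$: it is at most $5$. By (\ref{eta}) and Proposition \ref{sig25}, $\eta=l-1\ge4$. So $7l+5\le r\eta$.
\item $m=4$: it is at most $14\le2r$.
\item $m=3$: it is at most $5\cdot6+\frac54\min(20,25-\kappa)+\frac34\le5r$.
\item $m=1,2$: it is at most $5\cdot6+20\cdot\frac52\le8r$.
\item $m=0$: it is at most $5\cdot8+20\cdot\frac52\le14r$.
\end{itemize}
As $\eta=14-3m+l$, this finishes the proof.
\end{proof}

Put $s:=\kappa-11$. Propositions \ref{income} and \ref{spend} and (\ref{b25}) give
\[
344+4s\le r(32-\tfrac12s^2).
\]
This is false for all $s$ if $r=\frac{21}2$, and for $s\le-3$ if $r=12$. Therefore $A(25,12)\le53$.

\section{The bound $A(28,12)\le286$}\label{s28}

\begin{prop}\label{extend}
A code of length $28$, minimum distance at least $12$, and size $287$, with even distances, extends to a code of size $288$ with distances in $\{12,16,18\}$ and $\beta_1=\beta_2=\beta_3=0$.
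\end{prop}

\begin{proof}
Let $g(t):=(t-4)(t+4)(t+8)$. Inner products of distinct codewords are multiples of $4$ not exceeding $4$, and $g\le0$ on these. If $e_j$ is the $j$th elementary symmetric function of the products $x_iy_i$, then
\begin{equation}\label{cubic}
g(\ip xy)=96+66e_1+16e_2+6e_3.
\end{equation}
Since $g(28)=96\cdot288$, summing over $x,y\in C$ gives
\[
66\beta_1+16\beta_2+6\beta_3\le96\cdot287=66\cdot28+16\binom{28}2+6\binom{28}3.
\]
All $\sigma_I$ are odd, so equality holds. Thus $\sigma_I=\pm1$ for $1\le|I|\le3$, and $g(\ip xy)=0$ for distinct $x,y\in C$. Let $v$ be the coordinatewise product of all codewords. As $287\equiv-1\bmod4$, we have $\sigma_I\equiv-\prod_{i\in I}v_i\bmod4$. So adding $v$ makes all these $\sigma_I$ zero. For $x\in C$, summing (\ref{cubic}) over $y\in C$ and $y=v$ now gives $g(\ip xv)=0$.
\end{proof}

\begin{prop}
There is no code of size $288$ as in Proposition \ref{extend}.
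\end{prop}

\begin{proof}
Let $C$ be such a code, and now put $b_{xy}:=1-\ip xy/4$. Then $b_{xx}=-6$, and $b_{xy}=0,2,3$ at distance $12,16,18$. Three distinct words agree in $10-b_{xy}-b_{xz}-b_{yz}$ coordinates. As $\beta_1=\beta_2=\beta_3=0$, sums over $v\in C$ satisfy
\begin{equation}\label{design}
\begin{aligned}
&\sum_vb_{xv}=288,\qquad\sum_vb_{xv}b_{yv}=288+18\ip xy,\\
&\sum_vb_{xv}b_{yv}b_{zv}=288+18(\ip xy+\ip xz+\ip yz).
\end{aligned}
\end{equation}

\emph{There is a triangle of $3$-edges.} Fix $x$. From $\sum_vb_{xv}(b_{xv}-2)=216$ we see that $x$ has $56$ $3$-neighbours. For each such $y$ we have $\sum_vb_{xv}(b_{xv}-2)b_{yv}=216$, so $y$ has total weight $30$ to the other $55$. Suppose there is no triangle. Then each of the $56$ sets $S_{xy}$, of size $10$, meets $15$ others in $2$ coordinates and $40$ others in $4$. Let $\mu_{ij}$ count these sets containing $\{i,j\}$. Summing over the $378$ pairs,
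\[
\sum\mu_{ij}=56\cdot45,\qquad\sum\mu_{ij}(\mu_{ij}-1)=56\cdot255.
\]
So $\sum(3\mu_{ij}-20)^2=0$, which is impossible.

\emph{There is no such triangle.} Apply the last equation of (\ref{design}) to a triangle. The words outside it contribute $-144+3\cdot54=18$. Nonzero terms lie in $\{8,12,18,27\}$, so one term is $18$. After renaming, we have four words $x,y,u,v$ with $b_{uv}=2$ and the other five weights equal to $3$.

Apply the same equation to $x,u,v$. The other words contribute $-72+54+36+36=54$, of which $y$ contributes $27$. By parity, another word $z$ contributes $27$.

Each of $x,y,z$ agrees with $u$ in exactly $2$ of the $12$ coordinates in $S_{uv}$. So any two of them differ in at most $4$ of these coordinates. Both $y$ and $z$ have distance $18$ to $x$, and hence differ from $x$ in at least $14$ of the other $16$ coordinates. Thus $y$ and $z$ have distance at most $4+4<12$, a contradiction.
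\end{proof}

Hence $A(28,12)\le286$, and the Theorem is proved.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] I. Balla, Small codes, arXiv:2305.19047.
\item[{[2]}] M.R. Best, A.E. Brouwer, F.J. MacWilliams, A.M. Odlyzko, N.J.A. Sloane, Bounds for binary codes of length less than 25, \emph{IEEE Transactions on Information Theory} 24 (1978) 81--93.
\item[{[3]}] P. Boyvalenkov, D. Danev, M. Stoyanova, Refinements of Levenshtein bounds in $q$-ary Hamming spaces, arXiv:1801.01982.
\item[{[4]}] A.E. Brouwer, Table of general binary codes, \url{https://aeb.win.tue.nl/codes/binary-1.html}
\item[{[5]}] Z. Chen, L. Zhu, F. Long, A cutting-plane method for exact-size code bounds, with fifteen new upper bounds for binary codes, preprint, 2026.
\item[{[6]}] P. Delsarte, \emph{An Algebraic Approach to the Association Schemes of Coding Theory}, Philips Research Reports Supplements 10, 1973.
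\item[{[7]}] D.C. Gijswijt, H.D. Mittelmann, A. Schrijver, Semidefinite code bounds based on quadruple distances, \emph{IEEE Transactions on Information Theory} 58 (2012) 2697--2705.
\item[{[8]}] M. Hall, Jr., W.S. Connor, An embedding theorem for balanced incomplete block designs, \emph{Canadian Journal of Mathematics} 6 (1954) 35--41.
\item[{[9]}] W. Kuperberg, Optimal arrangements in packing congruent balls in a spherical container, \emph{Discrete \& Computational Geometry} 37 (2007) 205--212.
\item[{[10]}] P.R.J. \"Osterg\aa rd, On the size of optimal three-error-correcting binary codes of length 16, \emph{IEEE Transactions on Information Theory} 57 (2011) 6824--6826.
\item[{[11]}] P.R.J. \"Osterg\aa rd, The sextuply shortened binary Golay code is optimal, \emph{Designs, Codes and Cryptography} 87 (2019) 341--347.
\item[{[12]}] R.A. Rankin, The closest packing of spherical caps in $n$ dimensions, \emph{Proceedings of the Glasgow Mathematical Association} 2 (1955) 139--144.
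\item[{[13]}] A. Schrijver, New code upper bounds from the Terwilliger algebra and semidefinite programming, \emph{IEEE Transactions on Information Theory} 51 (2005) 2859--2866.
\item[{[14]}] N.J.A. Sloane, J.J. Seidel, A new family of nonlinear codes obtained from conference matrices, \emph{Annals of the New York Academy of Sciences} 175 (1970) 363--365.
\item[{[15]}] P.-C. Tseng, W.-H. Yu, Integer projections and capacity: new upper bounds for binary codes, arXiv:2612.18146.
\end{itemize}}

\end{document}
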